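\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title[Full Navier-Stokes equations with local vacuum]{On classical solutions for viscous heat-conducting gases with Chapman-Enskog coefficients and local vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional full compressible Navier-Stokes equations with viscosities and heat conductivity proportional to a power $\theta^\nu$ of the temperature. The density $\rho$ and the temperature may vanish on an arbitrary closed set, and in particular they may have compact support. We show that solvability is decided by the mean free time $\theta^{\nu-1}/\rho$. For large smooth data with $\rho_0\sim\theta_0^{\ell}$, the problem is locally well-posed if $\ell\le\nu-1$, uniformly in the inviscid limit. If $\ell>\nu-1$ and the viscous dissipation is nonzero at one point of the vacuum boundary, there is no classical solution on any time interval. For data with bounded entropy the threshold is $\nu=\gamma/(\gamma-1)$, where $\gamma$ is the adiabatic exponent, and it is attained by the ionized gas. We also prove finite time blow-up caused by viscous heating, and we construct global classical solutions with compactly supported density for an expanding monatomic gas.
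\end{abstract}

\subjclass[2020]{Primary: 35Q30, 35A09, 76N10; Secondary: 35B44, 35K65}
\keywords{Full compressible Navier-Stokes equations, vacuum, degenerate viscosity, heat conduction, bounded entropy, classical solutions}
\maketitle

\section{Introduction}

This paper concerns the existence, non-existence and breakdown of classical solutions for a viscous heat-conducting gas when vacuum is present at finite points and all the transport coefficients degenerate there. In $\R^3$, the full compressible Navier-Stokes system is
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[3pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb T,\\[3pt]
(\rho e)_t+\dv(\rho eu)+P\dv u=\mathbb T:\nabla u+\dv(\ep\kappa\theta^\nu\nabla\theta).
\end{cases}
\end{equation}
We prescribe the initial data and the far field state
\begin{equation}\label{ic}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad
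(\rho,u,\theta)\to(\bar\rho,0,\bar\theta)\quad\text{as }|x|\to\infty,
\end{equation}
where the constants $\bar\rho,\bar\theta\ge0$ may be zero.

The unknowns are the density $\rho\ge0$, the velocity $u$ and the temperature $\theta\ge0$. With the gas constant normalized to one, the pressure, the internal energy and the entropy are
\[
P=\rho\theta,\qquad e=\frac{\theta}{\gamma-1},\qquad s=\frac{\log\theta}{\gamma-1}-\log\rho,\qquad\gamma>1.
\]
The viscous stress is
\[
\mathbb T=\ep\theta^\nu\bS(u),\qquad \bS(u)=\alpha\big(\nabla u+(\nabla u)^\top\big)+\beta\dv u\,\mathbb I_3,
\]
where $(\nabla u)_{ij}=\partial_ju_i$, and the constants satisfy
\begin{equation}\label{par}
\alpha>0,\quad 2\alpha+3\beta\ge0,\quad\kappa>0,\quad\nu\ge0.
\end{equation}
The parameter $\ep\in(0,1]$ measures the strength of the dissipation, and $\ep=0$ gives the Euler equations. We write
\[
Q(u)=\bS(u):\nabla u\ge0 .
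\]
This quantity is positive whenever the trace-free part of $\nabla u+(\nabla u)^\top$ is nonzero.

The law $\theta^\nu$ is the one given by the Chapman-Enskog expansion \cite{CC}. For a monatomic gas with intermolecular potential $|x|^{-\Upsilon}$, one has $\gamma=\frac53$, $2\alpha+3\beta=0$ and $\nu=\frac12+\frac2\Upsilon$. Thus $\nu=\frac12$ for hard spheres, $\nu=1$ for Maxwellian molecules, and $\nu=\frac52$ for an ionized gas.

Away from vacuum, the local theory for \eqref{ns} is classical \cite{VH,Ka}. For constant coefficients, Cho-Kim \cite{CK} constructed local strong solutions with vacuum under compatibility conditions. Related results for variable coefficients are due to Zhang-Fang \cite{ZF}, Cao-Li \cite{CL} and, in one dimension, Li-Lu-Shang \cite{LLS}. In these works the dissipation stays elliptic on the vacuum set. However, bounded entropy means that $\theta$ is comparable to $\rho^{\gamma-1}$. The temperature then vanishes with the density, and for $\nu>0$ so does the dissipation.

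When the temperature vanishes in this way and the density has compact support, the known results are mostly negative. For constant coefficients, Xin \cite{Xin} showed that smooth solutions in inhomogeneous Sobolev spaces cannot be global, and Li-Wang-Xin \cite{LWX} showed that in general they do not exist even for a short time. Liu-Yuan \cite{LY} proved immediate blow-up of entropy-bounded solutions for symmetric free boundary problems. The positive results require $\rho_0>0$ at every point. Li-Xin \cite{LX} propagated bounded entropy for $\nu=0$ and slowly decaying densities. Duan-Xin-Zhu constructed local regular solutions for $\nu>0$ with far field vacuum, first for $\kappa=0$ \cite{DXZ1}, and then for $\kappa>0$ when $(\gamma-1)\nu<1$ and $\gamma+(\gamma-1)\nu\le2$ \cite{DXZ2}; see Cao-Jiang \cite{CJ} for two dimensions. To our knowledge, the Cauchy problem for \eqref{ns} with $\nu>0$ has remained open when $\rho_0$ and $\theta_0$ vanish on an open set, or even at one point.

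For isentropic flow with viscosities proportional to $\rho^\delta$, $\delta>1$, the corresponding problem was solved by Li-Pan-Zhu \cite{LPZ}. They divide the momentum equations by $\rho$, which gives a degenerate parabolic system with diffusion coefficient $\phi^2=\rho^{\delta-1}$ that reduces to $u_t+u\cdot\nabla u=0$ in vacuum. The estimates are closed at the hyperbolic level, since each term with one derivative too many carries a factor $\phi$ and is absorbed by the weighted dissipation. This idea was later used for the inviscid limit \cite{GLZ} and for global expanding flows \cite{XZ}. It is also the basis of the present paper.

Two new difficulties arise for \eqref{ns}. First, the diffusion coefficient is now $\theta^\nu/\rho$, a quotient of two independent vanishing unknowns. Its evolution equation contains $\Delta\theta$, so a direct estimate loses a derivative. Second, after division by $\rho$, the pressure term $\theta\nabla\log\rho$ and the heating term $\theta^\nu Q(u)/\rho$ are singular, and neither is a function of $\rho$ alone.

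To deal with them, we use the unknowns
\begin{equation}\label{var}
c=\sqrt\theta,\qquad \tau=\frac{\theta^{\nu-1}}{\rho},\qquad m=c\,\nabla\log\rho .
\end{equation}
Up to a constant, $\tau$ is the ratio of viscosity to pressure, that is, the mean free time of the molecules. Write $\dot g=g_t+u\cdot\nabla g$. Where $\rho,\theta>0$, system \eqref{ns} implies
\begin{equation}\label{re}
\begin{cases}
\dot c=cG,\\[3pt]
\dot u+2c\nabla c+cm=\ep\tau c\big(c\dv\bS(u)+2\nu\,\bS(u)\nabla c\big),\\[3pt]
\dot\tau=\tau\big(2(\nu-1)G+\dv u\big),\\[3pt]
\dot m+c\nabla\dv u=Gm-(\nabla u)^\top m,
\end{cases}
\end{equation}
where
\begin{equation}\label{G}
\begin{split}
G&=-\frac{\gamma-1}{2}\dv u+\ep R,\\
R&=(\gamma-1)\,\tau\Big(\tfrac12Q(u)+\kappa c\Delta c+\kappa(1+2\nu)|\nabla c|^2\Big).
\end{split}
\end{equation}
System \eqref{re} is polynomial, so it makes sense in vacuum. We shall estimate $(\tau,m)$ with one derivative less than $(c,u)$. The missing derivative is recovered from the identities
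\begin{equation}\label{id}
\nabla(\tau c)=\tau\big((2\nu-1)\nabla c-m\big),\qquad\curl(cm)=2\nabla c\times m .
\end{equation}
The first shows that the diffusion coefficient $\tau c^2$ is as regular as $u$. The second restores the symmetric hyperbolic structure of the pressure terms.

Throughout, $k\ge4$ is a fixed integer, $|\cdot|_q$ is the norm of $L^q(\R^3)$, $\|\cdot\|_j$ is the norm of $H^j(\R^3)$, and $\int$ denotes integration over $\R^3$. We write $X(t,y)$ for the particle path starting from $y$, and set
\[
\Omega(t)=\{x:\rho(t,x)>0\},\qquad\Omega_0=\Omega(0).
\]
We consider initial data of the form
\begin{equation}\label{data}
\theta_0=\psi^{2p},\qquad\rho_0=\theta_0^{\ell}\,e^{f},\qquad\psi\ge0,\qquad(\psi-\bar\psi,\,f,\,u_0)\in H^k,
\end{equation}
with constants $\bar\psi\ge0$, $p\ge1$ and $\ell>0$. For existence we assume that
\begin{equation}\label{exp}
\ell\le\nu-1,\quad\text{and each of $p$ and $r:=2p(\nu-1-\ell)$ is an integer or is at least $k$.}
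\end{equation}
The second condition only ensures that $z^p$ and $z^r$ are $C^k$ on $[0,\infty)$. It holds for all large $p$, and it holds for $p=1$ if $\ell=\nu-1$. We put $\bar c=\bar\psi^p$ and $\bar\tau=\bar\psi^r$, with $0^0=1$.

\begin{definition}[\textbf{Regular solutions}]\label{d1}
A triple $(\rho,u,\theta)$ is a regular solution of \eqref{ns}--\eqref{ic} on $[0,T]\times\R^3$ if the following hold.
\begin{itemize}
\item[(A)] The functions $\rho,\theta\ge0$ are continuous and have the same zero set, and \eqref{ns}--\eqref{ic} holds in the sense of distributions.
\item[(B)] The functions \eqref{var} extend from $\Omega(t)$ to $\R^3$, with $\tau\ge0$ and with $c=0$, $m=0$ in vacuum, in such a way that
\begin{align*}
(c-\bar c,u)&\in L^\infty(0,T;H^k)\cap\mathrm{Lip}([0,T];H^{k-2}),\\
(\tau-\bar\tau,m)&\in L^\infty(0,T;H^{k-1})\cap\mathrm{Lip}([0,T];H^{k-2}).
\end{align*}
\item[(C)] System \eqref{re} holds in vacuum as well. In particular, $u_t+u\cdot\nabla u=0$ there.
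\end{itemize}
\end{definition}

By a \emph{classical solution} we mean a triple such that $\rho,\theta\ge0$, the functions $\rho,u,\theta$ are $C^1$ and $\nabla^2u,\nabla^2\theta$ are continuous up to $t=0$, the continuity equation holds everywhere, and the other equations in \eqref{ns} hold at least where $\rho\theta>0$.

Our main existence result is the following.

\begin{theorem}\label{t1}
Let $\gamma>1$ and $\nu>1$, and let the data satisfy \eqref{data}--\eqref{exp}. Then there is $T_*>0$ such that, for every $\ep\in[0,1]$, problem \eqref{ns}--\eqref{ic} has a unique regular solution $(\rho^\ep,u^\ep,\theta^\ep)$ on $[0,T_*]\times\R^3$. If $\rho_0\in C^1$, this solution is classical and satisfies \eqref{ns} at every point. Moreover, with $C$ independent of $\ep$,
\begin{gather}
|s^\ep(t,X^\ep(t,y))-s_0(y)|\le C\ep t\qquad\text{for }y\in\Omega_0,\ t\le T_*,\label{ent}\\
\sup_{t\le T_*}\big\|\big(\sqrt{\theta^\ep}-\sqrt{\theta^0},\,u^\ep-u^0\big)\big\|_1\le C\ep,\label{inv}
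\end{gather}
and $\rho^\ep\to\rho^0$ locally uniformly as $\ep\to0$.
\end{theorem}

\begin{remark}
No smallness is assumed, and the vacuum set $\{\psi=0\}$ can be any closed set. The initial entropy is bounded when $\ell=\frac1{\gamma-1}$, and then it stays bounded by \eqref{ent}. For the ionized gas, $\nu-1=\frac1{\gamma-1}=\frac32$. In that case we may take $p=1$, and for $\bar\psi=0$ the hypothesis is just $(\sqrt{\theta_0},u_0,s_0)\in H^k$. This is the type of data for which Makino-Ukai-Kawashima \cite{MUK} solved the Euler equations.
\end{remark}

The next theorem shows that the restriction $\ell\le\nu-1$ is necessary. It is local, and it does not refer to Definition \ref{d1}.

\begin{theorem}[\textbf{Instantaneous breakdown}]\label{t2}
Let $\gamma>1$, $\nu\ge0$ and $\ep>0$. Suppose that $y_0$ lies in the closure of $\{\rho_0\theta_0>0\}$, and that
\begin{equation}\label{pt}
\rho_0(y_0)=\theta_0(y_0)=0,\qquad Q(u_0)(y_0)>0 .
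\end{equation}
If a classical solution exists on $[0,T]\times B$ for some $T>0$ and some ball $B$ centered at $y_0$, then $\nu\ge1$. Moreover, on the part of $\{\rho_0\theta_0>0\}$ near $y_0$,
\begin{itemize}
\item $\rho_0|\log\theta_0|$ is bounded below by a positive constant if $\nu=1$;
\item $\theta_0^{\nu-1}/\rho_0$ is bounded above if $\nu>1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c1}
Let $\gamma>1$, $\nu\ge0$, $\ep\in(0,1]$ and $\ell>0$. Take data \eqref{data} with $\psi,f,u_0\in C_c^\infty$ and with $p$ large, depending on $k,\nu,\ell$. Suppose that $Q(u_0)>0$ at some point of $\partial\Omega_0$. Then a classical solution exists for a short time if and only if $\ell\le\nu-1$. In the case of bounded entropy, $\ell=\frac1{\gamma-1}$, it exists if and only if
\[
\nu\ge\frac{\gamma}{\gamma-1}.
\]
\end{corollary}

\begin{remark}
For monatomic gases with $\frac12\le\nu\le\frac52$, data of the form \eqref{data} can thus be treated exactly when the potential is softer than the Maxwellian one, and with bounded entropy only for the ionized gas. Theorem \ref{t2} is in the spirit of \cite{LWX,LY}. It does not exclude solutions whose temperature fails to be $C^2$ at the vacuum boundary, and it says nothing if $Q(u_0)$ vanishes on the whole of that boundary.
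\end{remark}

We turn to the life span, taking $\ep=1$. In the critical case $\ell=\nu-1$, viscous heating produces a singularity at the vacuum boundary. This mechanism has no counterpart in \cite{LPZ}. For a matrix $M$, let $Q[M]$ be the value of $Q$ on the field $x\mapsto Mx$.

\begin{theorem}[\textbf{Blow-up by viscous heating}]\label{t3}
Assume \eqref{data}--\eqref{exp} with $\ell=\nu-1$. Let $y_0\in\partial\Omega_0$, $M=\nabla u_0(y_0)$ and $\sigma=(\gamma-1)(\nu-1)$. If the regular solution exists on $[0,T]$, then $J(t)=\det(\mathbb I_3+tM)$ is positive on $[0,T]$, and
\begin{equation}\label{life}
\sigma\int_0^TJ(t)^{1-\sigma}\,Q\big[M(\mathbb I_3+tM)^{-1}\big]\,dt<e^{f(y_0)} .
\end{equation}
In particular, if $M$ is a simple shear, that is $M\ne0$ and $M^2=0$, then the maximal existence time is at most $e^{f(y_0)}/(\sigma Q[M])$.
\end{theorem}

On the other hand, a sufficiently fast expansion gives global solutions. Here the far field condition on $u$ is dropped.

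\begin{theorem}[\textbf{Global solutions}]\label{t4}
Let $\gamma=\frac53$, $2\alpha+3\beta=0$ and $\nu>1$. Let $(\rho_0,v_0,\theta_0)$ satisfy \eqref{data}--\eqref{exp}, with $\rho_0\in C^1_c$. Then there is $\lambda_0>0$ such that, for every $\lambda\ge\lambda_0$, system \eqref{ns} with data $(\rho_0,\lambda x+v_0,\theta_0)$ has a classical solution on $[0,\infty)\times\R^3$. Its density has compact support at each time, and
\[
\rho\le\frac{C}{(1+\lambda t)^3},\qquad\theta\le\frac{C}{(1+\lambda t)^2},\qquad\Big|u-\frac{\lambda x}{1+\lambda t}\Big|\le\frac{C}{1+\lambda t}.
\]
Moreover, $|s(t,X(t,y))-s_0(y)|\le C$ for all $t\ge0$ and $y\in\Omega_0$.
\end{theorem}

For the ionized gas, Theorem \ref{t4} gives global heat-conducting flows with compactly supported density and uniformly bounded entropy. Expansion has been used to obtain global solutions by Serre \cite{Se} and Grassin \cite{Gr} for the Euler equations, and by Xin-Zhu \cite{XZ} for isentropic viscous flow. Our proof uses the projective symmetry of the monatomic Euler equations, as in \cite{Se}.

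The paper is arranged as follows. Section 2 collects the standard tools. In Section 3 we prove Theorem \ref{t1} in four steps: reformulation, estimates for solutions without vacuum that do not depend on the lower bounds of $\rho$ and $\theta$, passage to the limit, and stability. Section 4 contains the proofs of Theorems \ref{t2}--\ref{t3} and Corollary \ref{c1}. Theorem \ref{t4} is proved in Section 5.

\section{Preliminaries}

If $g-\bar g\in H^j$ for a constant $\bar g$, we write $[g]_j=|\bar g|+\|g-\bar g\|_j$. The first lemma contains the usual product and composition estimates.

\begin{lemma}[\cite{Ma}]\label{l21}
Let $j\ge2$ be an integer.
\begin{enumerate}
\item If $|\eta|+|\eta'|\le j$, then $|\partial^\eta g\,\partial^{\eta'}h|_2\le C[g]_j\|h\|_j$. In particular, $[gh]_j\le C[g]_j[h]_j$. Also, $\|gh\|_1\le C[g]_2\|h\|_1$.
\item If $F$ is $C^j$ on a closed interval containing the range of $g$, then $[F(g)]_j$ is bounded in terms of $F$ and $[g]_j$.
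\end{enumerate}
\end{lemma}

The second lemma follows from the theorems of Rellich and Arzel\`a-Ascoli, and from interpolation.

\begin{lemma}\label{l22}
Let a sequence be bounded in $L^\infty(0,T;H^j)\cap\mathrm{Lip}([0,T];H^i)$, where $0\le i<j$. Then a subsequence converges in $C([0,T];H^{j'}(B))$ for every ball $B$ and every $j'<j$. The limit satisfies the same bounds and belongs to $C([0,T];H^{j'})$.
\end{lemma}

The third lemma is the classical local theory for symmetric hyperbolic-parabolic systems. We allow $\ep$ to depend on time. A smooth positive factor in front of the parabolic part does not affect the proof.

\begin{lemma}[\cite{VH,Ka}]\label{l23}
Let $\ep\in C^\infty([0,T])$ be positive and let $\bar\rho,\bar\theta>0$. Suppose that $(\rho_0-\bar\rho,u_0,\theta_0-\bar\theta)\in H^\infty$ and that $\rho_0,\theta_0$ have positive lower bounds. Then \eqref{ns}--\eqref{ic} has a unique local solution with $\rho,\theta>0$ such that $(\rho-\bar\rho,u,\theta-\bar\theta)$ is smooth in time with values in $H^\infty$. It can be continued within $[0,T]$ as long as
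\[
\|(\rho-\bar\rho,u,\theta-\bar\theta)\|_4+|1/\rho|_\infty+|1/\theta|_\infty
\]
remains bounded.
\end{lemma}

Finally, for vector fields $F,w\in H^2$, integration by parts gives
\begin{equation}\label{hodge}
\int\nabla F:\nabla w=-\int F\cdot\nabla\dv w+\int\curl F\cdot\curl w .
\end{equation}

\section{Existence of regular solutions}

In this section $\nu>1$, and $\ep=\ep(t)\ge0$ is a smooth function of time. This generality is needed in Section 5. Definition \ref{d1} is unchanged.

\subsection{Reformulation}
We first derive \eqref{re}. Where $\rho,\theta>0$, we have $\theta^\nu/\rho=\tau c^2$, and
\begin{align*}
\rho^{-1}\nabla(\rho\theta)&=2c\nabla c+cm,\\
\rho^{-1}\dv(\theta^\nu\bS(u))&=\tau c^2\dv\bS(u)+2\nu\tau c\,\bS(u)\nabla c,\\
\rho^{-1}\dv(\theta^\nu\nabla\theta)&=2\tau c^2\big(c\Delta c+(1+2\nu)|\nabla c|^2\big).
\end{align*}
The first two lines give $\eqref{re}_2$. The energy equation is equivalent to
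\begin{equation}\label{th}
\frac{\dot\theta}{\gamma-1}+\theta\dv u=\frac{\ep}{\rho}\big(\theta^\nu Q(u)+\kappa\dv(\theta^\nu\nabla\theta)\big),
\end{equation}
and $\dot\theta=2c\dot c$, so the third line gives $\eqref{re}_1$. The equations for $\tau=c^{2\nu-2}/\rho$ and $m=c\nabla\log\rho$ follow from $\eqref{re}_1$, from $(\log\rho)\dot{}=-\dv u$, and from the gradient of this last equation. We also obtain
\begin{equation}\label{sdot}
\dot s=\frac{2G}{\gamma-1}+\dv u=\frac{2\ep R}{\gamma-1}.
\end{equation}
The identities \eqref{id} follow from $\tau c=c^{2\nu-1}/\rho$ and $cm=c^2\nabla\log\rho$.

Set
\[
W=(c,u),\qquad \bar W=(\bar c,0),\qquad b=\tau c,\qquad a=\tau c^2.
\]
Then the first two equations in \eqref{re} become
\begin{equation}\label{W}
\dot W+c\,\cK(\nabla W)+(0,cm)=\ep\big(a\,\cA W+b\,\cB(\nabla W)\big),
\end{equation}
where
\begin{align*}
\cK(\nabla W)&=\big(\tfrac{\gamma-1}2\dv u,\ 2\nabla c\big),\\
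\cA W&=\big((\gamma-1)\kappa\Delta c,\ \alpha\Delta u+(\alpha+\beta)\nabla\dv u\big),\\
\cB(\nabla W)&=\big((\gamma-1)(\tfrac12Q(u)+\kappa(1+2\nu)|\nabla c|^2),\ 2\nu\,\bS(u)\nabla c\big).
\end{align*}
The map $\cB=(\cB_0,\cB_1)$ is quadratic with constant coefficients, and $\cB(\cdot,\cdot)$ denotes the associated symmetric bilinear map. In this notation,
\begin{equation}\label{R}
R=(\gamma-1)\kappa\,b\Delta c+\tau\cB_0(\nabla W).
\end{equation}

For $V=(V_0,V_1)\in\R\times\R^3$ we use the scalar product determined by $\langle V,V\rangle=\frac4{\gamma-1}V_0^2+|V_1|^2$. Then $\langle\cK(\nabla V),V\rangle=2\dv(V_0V_1)$, so
\begin{equation}\label{sym}
\Big|\int\langle u\cdot\nabla V+c\,\cK(\nabla V),V\rangle\Big|\le C|\nabla W|_\infty|V|_2^2 .
\end{equation}
Since $\alpha+\beta>0$ by \eqref{par}, there is $d_0>0$ such that, for $a\ge0$,
\begin{equation}\label{ell}
\int a\langle\cA V,V\rangle\le-d_0\int a|\nabla V|^2+C\int|\nabla a||\nabla V||V| .
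\end{equation}

For $U=(c,u,\tau,m)$, put
\[
N(U)=[c]_k+\|u\|_k+[\tau]_{k-1}+\|m\|_{k-1}.
\]
As $k\ge4$, this controls $W$ in $W^{2,\infty}$ and $(\tau,m)$ in $W^{1,\infty}$. We shall prove the following result.

\begin{theorem}\label{t31}
Let the data satisfy \eqref{data}--\eqref{exp}. There are constants $T_0,C_0>0$, depending only on the data and on $k,\gamma,\nu,\alpha,\beta,\kappa$, with the following property. If $\ep\in C^\infty([0,T])$ is nonnegative and
\begin{equation}\label{T}
\int_0^T(1+\ep(t))\,dt\le T_0,
\end{equation}
then there is a unique regular solution on $[0,T]$, and
\begin{equation}\label{bd}
N(U)\le C_0,\qquad|\dot s|\le C_0\,\ep(t)\quad\text{in }\Omega(t).
\end{equation}
If $\rho_0\in C^1$, the solution is classical and satisfies \eqref{ns} at every point.
\end{theorem}

\subsection{A priori estimates independent of the lower bounds}
We denote by $\Pi$ a polynomial in $N(U)$ with nonnegative coefficients that depend only on $k,\gamma,\nu,\alpha,\beta,\kappa$. It may change from line to line. The symbol $O(\Pi)$ stands for a number bounded by $\Pi$, or for a function whose $L^2$ norm is bounded by $\Pi$.

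\begin{lemma}\label{l31}
For a solution given by Lemma \ref{l23}, and for a regular solution, the identities \eqref{id} hold on all of $\R^3$, and
\begin{equation}\label{ab}
[a]_k+[b]_k\le\Pi,\qquad |b|+|\nabla a|\le\Pi\sqrt a\quad\text{pointwise}.
\end{equation}
\end{lemma}

\begin{proof}
At a vacuum point we have $c=0$ and $m=0$. We also have $\nabla c=0$, because $c$ is nonnegative and $C^1$. Hence both sides of each identity in \eqref{id} vanish there.

Lemma \ref{l21} gives $[b]_{k-1}\le\Pi$, and together with \eqref{id} it gives $\|\nabla b\|_{k-1}\le\Pi$. So $[b]_k\le\Pi$, and the same holds for $a=bc$. Finally,
\[
b=\sqrt\tau\sqrt a,\qquad\nabla a=c\nabla b+b\nabla c=b\,(2\nu\nabla c-m),
\]
which proves the pointwise bound.
\end{proof}

Define the energy and the dissipation by
\begin{align*}
E&=\bar c^2+\bar\tau^2+\int\langle W-\bar W,W-\bar W\rangle\\
&\quad+\sum_{|\zeta|\le k-1}\int\Big(\sum_{i=1}^3\langle\partial_i\partial^\zeta W,\partial_i\partial^\zeta W\rangle+|\partial^\zeta m|^2+|\partial^\zeta(\tau-\bar\tau)|^2\Big),\\
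D^2&=\sum_{1\le|\eta|\le k+1}\int a\,|\partial^\eta W|^2 .
\end{align*}
Here $\bar c$ and $\bar\tau$ are the far field values of the solution under consideration. The energy $E$ is equivalent to $N(U)^2$.

\begin{lemma}\label{l32}
Every solution given by Lemma \ref{l23} satisfies
\begin{equation}\label{ode}
\frac{dE}{dt}\le C(1+\ep)(1+E)^{n_0},
\end{equation}
where $C$ and $n_0$ depend only on $k,\gamma,\nu,\alpha,\beta,\kappa$.
\end{lemma}

\begin{proof}
We divide the proof into three steps.

\medskip\noindent\underline{Step 1}. The estimate for $W$. Let $|\eta|\le k$ and $V=\partial^\eta(W-\bar W)$. Leibniz' rule, \eqref{ab} and Lemma \ref{l21} with $j=k-1$ give
\begin{align*}
\partial^\eta\big(u\cdot\nabla W+c\,\cK(\nabla W)\big)&=u\cdot\nabla V+c\,\cK(\nabla V)+O(\Pi),\\
\partial^\eta\big(b\,\cB(\nabla W)\big)&=b\,\partial^\eta\cB(\nabla W)+O(\Pi).
\end{align*}
Next we apply Lemma \ref{l21} with $j=k-2\ge2$ to products of derivatives of $\nabla^2a$ and $\nabla^2W$, and to products of two derivatives of $\nabla^2W$. This gives
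\begin{align*}
\partial^\eta(a\,\cA W)&=a\,\cA V+\sum_{i=1}^3\eta_i\,\partial_ia\,\cA\,\partial^{\eta-e_i}W+O(\Pi),\\
\partial^\eta\cB(\nabla W)&=2\cB(\nabla W,\nabla V)+O(\Pi).
\end{align*}
The sum over $i$ and the term $b\,\cB(\nabla W,\nabla V)$ contain up to $k+1$ derivatives of $W$, but they carry a factor $\nabla a$ or $b$. By \eqref{ab}, their $L^2$ norms are at most $\Pi D$. For the same reason, the last integral in \eqref{ell} is at most $\Pi D$.

Apply $\partial^\eta$ to \eqref{W} and take the scalar product with $V$. Using \eqref{sym} and \eqref{ell}, we obtain
\begin{equation}\label{e1}
\frac12\frac d{dt}\int\langle V,V\rangle+d_0\ep\int a|\nabla V|^2+\int\partial^\eta(cm)\cdot\partial^\eta u\le\Pi(1+\ep+\ep D).
\end{equation}
For $\eta=0$, the last integral on the left is $O(\Pi)$.

\medskip\noindent\underline{Step 2}. The estimates for $\tau$ and $m$. Let $|\zeta|\le k-1$. Lemma \ref{l21} with $j=k-2$ gives
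\[
\partial^\zeta(b\Delta c)=b\,\Delta\partial^\zeta c+O(\Pi),
\]
and $|b\,\Delta\partial^\zeta c|_2\le\Pi D$ by \eqref{ab}. Hence \eqref{R} and \eqref{G} yield
\[
\|R\|_{k-1}\le\Pi(1+D),\qquad\|G\|_{k-1}\le\Pi(1+\ep+\ep D).
\]
By Lemma \ref{l21}, the right sides of $\eqref{re}_3$ and $\eqref{re}_4$ satisfy the same bound in $H^{k-1}$ as $G$. The commutators of $\partial^\zeta$ with $u\cdot\nabla$ are $O(\Pi)$ on $\tau$ and on $m$, and
\[
\partial^\zeta(c\nabla\dv u)=c\nabla\dv\partial^\zeta u+O(\Pi),
\]
again by Lemma \ref{l21} with $j=k-2$. Therefore
\begin{equation}\label{e2}
\frac12\frac d{dt}\int\big(|\partial^\zeta m|^2+|\partial^\zeta(\tau-\bar\tau)|^2\big)+\int c\,\partial^\zeta m\cdot\nabla\dv\partial^\zeta u\le\Pi(1+\ep+\ep D).
\end{equation}

\medskip\noindent\underline{Step 3}. The cancellation. The integrals coupling $m$ and $u$ in \eqref{e1} and \eqref{e2} cannot be absorbed by $D$, since $\ep\tau$ has no positive lower bound. We show that they cancel. By \eqref{hodge} and \eqref{id},
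\[
\sum_{i=1}^3\int\partial_i\partial^\zeta(cm)\cdot\partial_i\partial^\zeta u
=-\int\partial^\zeta(cm)\cdot\nabla\dv\partial^\zeta u+2\int\partial^\zeta(\nabla c\times m)\cdot\curl\partial^\zeta u .
\]
The last integral is $O(\Pi)$. The commutator $Z=\partial^\zeta(cm)-c\,\partial^\zeta m$ is a sum of products of derivatives of $\nabla c$ and $m$, of total order at most $k-2$. Thus $\|Z\|_1\le\Pi$, and
\[
\int Z\cdot\nabla\dv\partial^\zeta u=-\int\dv Z\,\dv\partial^\zeta u=O(\Pi).
\]
It follows that
\[
\sum_{i=1}^3\int\partial_i\partial^\zeta(cm)\cdot\partial_i\partial^\zeta u+\int c\,\partial^\zeta m\cdot\nabla\dv\partial^\zeta u=O(\Pi).
\]
Now add \eqref{e1} for $\eta=0$, \eqref{e1} for $\eta=\zeta+e_i$, and \eqref{e2}, over all $|\zeta|\le k-1$ and $i=1,2,3$. We obtain
\[
\frac12\frac{dE}{dt}+d_0\ep D^2\le\Pi(1+\ep+\ep D),
\]
and Young's inequality gives \eqref{ode}.
\end{proof}

\subsection{Passing to the vacuum limit}
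We now prove all the assertions of Theorem \ref{t31} except uniqueness.

\medskip\noindent\underline{Step 1}. Approximate solutions. Let $J_n$ be a standard nonnegative mollifier, and set
\[
\psi^n=J_n\psi+\tfrac1n,\qquad f^n=J_nf,\qquad u_0^n=J_nu_0,\qquad\ep^n=\ep+\tfrac1n .
\]
Define $\theta_0^n$ and $\rho_0^n$ from $\psi^n$ and $f^n$ by \eqref{data}. These data satisfy the hypotheses of Lemma \ref{l23}, and
\[
c_0^n=(\psi^n)^p,\qquad\tau_0^n=(\psi^n)^re^{-f^n},\qquad m_0^n=2\ell\,\nabla c_0^n+c_0^n\nabla f^n .
\]
By \eqref{exp} and Lemma \ref{l21}, the initial energies are bounded by a constant $E_0$ independent of $n$. Since $1+\ep^n\le2(1+\ep)$, Lemma \ref{l32} shows that under \eqref{T}, with
\[
T_0=\big(2C(2+E_0)^{n_0}\big)^{-1},
\]
the corresponding solutions $U^n$ satisfy $E\le E_0+1$ as long as they exist in $[0,T]$.

They exist on all of $[0,T]$. Indeed, $\dv u^n$ and $G^n$ are bounded in $L^\infty$, and they govern $\log\rho^n$ and $\log c^n$ along particle paths. So, for fixed $n$, the functions $\rho^n$, $c^n$ and $\tau^n$ stay between two positive constants. The formulas
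\[
\rho^n=(c^n)^{2\nu-2}/\tau^n,\qquad\nabla\rho^n=\rho^nm^n/c^n
\]
then bound $[\rho^n]_k$, and the continuation criterion in Lemma \ref{l23} applies.

From \eqref{re} and \eqref{R} we now have, uniformly in $n$,
\begin{equation}\label{un}
N(U^n)+|R^n|_\infty\le C,\qquad\|\partial_tU^n\|_{k-2}\le C(1+\ep).
\end{equation}

\medskip\noindent\underline{Step 2}. The limit. By Lemma \ref{l22} and Sobolev embedding, a subsequence converges to some $U=(c,u,\tau,m)$, with
\[
W^n\to W\ \text{ in }C([0,T];C^2_{\rm loc}),\qquad(\tau^n,m^n)\to(\tau,m)\ \text{ in }C([0,T];C^1_{\rm loc}).
\]
The limit has the regularity in Definition \ref{d1}(B), satisfies \eqref{un}, has $c,\tau\ge0$, and solves \eqref{re} at every point. Its initial values are
\[
c_0=\psi^p,\qquad u_0,\qquad\tau_0=\psi^re^{-f},\qquad m_0=2\ell\,\nabla c_0+c_0\nabla f.
\]

Let $X$ be the flow of $u$. Put $\theta=c^2$, and define $\rho$ by
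\begin{equation}\label{rho}
\rho(t,X(t,y))=\rho_0(y)\exp\Big(-\int_0^t\dv u(t',X(t',y))\,dt'\Big).
\end{equation}
The same formula holds for $\rho^n$. The fields $u^n$ are uniformly bounded and uniformly Lipschitz, so their flows and inverse flows converge locally uniformly. Hence $\rho^n\to\rho$ locally uniformly. All the densities, fluxes and source terms in \eqref{ns} then converge locally uniformly, and \eqref{ns}--\eqref{ic} holds in the sense of distributions.

By $\eqref{re}_1$ and \eqref{rho}, both $c$ and $\rho$ are positive exactly on $X(t,\{\psi>0\})$. On this set we pass to the limit in $\rho^n\tau^n=(\theta^n)^{\nu-1}$ and $\nabla\rho^n=\rho^nm^n/c^n$, and obtain \eqref{var}. At a zero of $\psi$ we have $m_0=0$. Along the path starting there, $c=0$ and $\eqref{re}_4$ is a linear homogeneous equation for $m$, so $m=0$ in vacuum. Thus $(\rho,u,\theta)$ is a regular solution, and \eqref{bd} follows from \eqref{un} and \eqref{sdot}.

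Finally, $W$ is $C^1$ and $\nabla^2W$ is continuous. If $\rho_0\in C^1$, then $\rho\in C^1$ by \eqref{rho}. Since $\nu>1$, the function $\theta^\nu$ is also $C^1$. Every term in \eqref{ns} is therefore continuous, and the equations hold at every point.

\subsection{Stability and uniqueness}

\begin{lemma}\label{l33}
Let $(\rho_i,u_i,\theta_i)$, $i=1,2$, be regular solutions on $[0,T]$ with the same initial data \eqref{ic} and with coefficients $\ep_1(t),\ep_2(t)\ge0$. For any quantity $g$, write $\hat g=g_1-g_2$. Let $\chi$ be the indicator function of $\{\rho_1>0\}$, and set
\[
Y^2=\int\Big(\langle\hat W,\hat W\rangle+\sum_{i=1}^3\langle\partial_i\hat W,\partial_i\hat W\rangle+|\hat m|^2+\chi\,\hat\tau^2\Big).
\]
Then
\[
\sup_{[0,T]}Y^2\le C\int_0^T\hat\ep^{\,2}\,dt,
\]
where $C$ depends only on $T$, on the fixed constants, and on upper bounds for $N(U_i)$ and $\ep_i$.
\end{lemma}

\begin{proof}
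Let $\hat D=|\sqrt{a_1}\,\nabla^2\hat W|_2$. By \eqref{id},
\[
\hat b=c_1\hat\tau+\tau_2\hat c,\qquad
\nabla\hat b=\hat\tau\big((2\nu-1)\nabla c_1-m_1\big)+\tau_2\big((2\nu-1)\nabla\hat c-\hat m\big).
\]
The functions $c_1$, $\nabla c_1$ and $m_1$ vanish where $\chi=0$. Since $\hat a=c_1\hat b+b_2\hat c$, it follows that
\begin{equation}\label{d-ab}
\|\hat a\|_1+\|\hat b\|_1\le CY.
\end{equation}
Next, $\hat\cB=\cB(\nabla\hat W,\nabla W_1+\nabla W_2)$, and
\[
\hat R=(\gamma-1)\kappa\big(b_1\Delta\hat c+\hat b\,\Delta c_2\big)+\hat\tau\,\cB_0(\nabla W_1)+\tau_2\hat\cB_0 .
\]
Using $|b_1|\le C\sqrt{a_1}$, we get
\begin{equation}\label{d-R}
\|b_1\hat\cB\|_1+|\chi\hat R|_2\le C(Y+\hat D).
\end{equation}

Subtracting the two copies of \eqref{re}, we find
\begin{equation}\label{diff}
\begin{cases}
(\partial_t+u_1\cdot\nabla)\hat W+c_1\cK(\nabla\hat W)+(0,\widehat{cm})=\ep_1a_1\cA\hat W+F_1,\\[3pt]
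(\partial_t+u_1\cdot\nabla)\hat m+c_1\nabla\dv\hat u=F_2,\\[3pt]
(\partial_t+u_1\cdot\nabla)\hat\tau=F_3,
\end{cases}
\end{equation}
where
\begin{align*}
F_1&=-\hat u\cdot\nabla W_2-\hat c\,\cK(\nabla W_2)+\ep_1\big(\hat a\,\cA W_2+\hat b\,\cB(\nabla W_2)+b_1\hat\cB\big)\\
&\quad+\hat\ep\,\big(a_2\cA W_2+b_2\cB(\nabla W_2)\big),\\
F_2&=-\hat u\cdot\nabla m_2-\hat c\,\nabla\dv u_2+\hat Gm_1+G_2\hat m-(\nabla\hat u)^\top m_1-(\nabla u_2)^\top\hat m,\\
F_3&=-\hat u\cdot\nabla\tau_2+\hat\tau\big(2(\nu-1)G_1+\dv u_1\big)+\tau_2\big(2(\nu-1)\hat G+\dv\hat u\big),
\end{align*}
and $\hat G=-\frac{\gamma-1}2\dv\hat u+\ep_1\hat R+\hat\ep R_2$. Note that $m_1=\chi m_1$ and that $\nabla^2W_2$ is bounded in $H^2$. Hence \eqref{d-ab}, \eqref{d-R} and Lemma \ref{l21} give
\begin{equation}\label{F}
\|F_1\|_1+|F_2|_2+|\chi F_3|_2\le C\big(Y+|\hat\ep|+\ep_1\hat D\big).
\end{equation}

For the pressure term, we have $\widehat{cm}=c_1\hat m+\hat c\,m_2$ with $\|\hat c\,m_2\|_1\le CY$. Also, $\curl\widehat{cm}=2\widehat{\nabla c\times m}$ is bounded by $CY$ in $L^2$. So \eqref{hodge} yields
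\begin{equation}\label{d-p}
\Big|\int\nabla\widehat{cm}:\nabla\hat u+\int c_1\hat m\cdot\nabla\dv\hat u\Big|\le CY^2 .
\end{equation}
For the diffusion term, \eqref{ell} and $|\nabla a_1|\le C\sqrt{a_1}$ yield
\begin{equation}\label{d-v}
\int\langle a_1\cA\hat W,\hat W\rangle+\sum_{i=1}^3\int\langle\partial_i(a_1\cA\hat W),\partial_i\hat W\rangle\le-d_0\hat D^2+CY\hat D .
\end{equation}

We now perform the $H^1$ estimate on $\eqref{diff}_1$, and test the other two equations with $\hat m$ and $\chi\hat\tau$. The factor $\chi$ produces no boundary term, because it is constant along the flow of $u_1$. From \eqref{sym} and \eqref{F}--\eqref{d-v},
\[
\frac12\frac d{dt}Y^2+d_0\ep_1\hat D^2\le CY\big(Y+|\hat\ep|+\ep_1\hat D\big).
\]
Thus $\frac d{dt}Y^2\le C(Y^2+\hat\ep^{\,2})$. The initial data determine $W$ and $m$ on $\R^3$, and $\tau$ on $\Omega_0$, so $Y(0)=0$. Gronwall's inequality completes the proof.
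\end{proof}

If $\ep_1=\ep_2$, Lemma \ref{l33} gives $u_1=u_2$, $\theta_1=\theta_2$, and $\tau_1=\tau_2$ on the common fluid region. Hence $\rho_1=\rho_2$ as well. In particular, $(\rho,u,\theta)$ does not depend on how $\tau$ is extended into the vacuum. This completes the proof of Theorem \ref{t31}.

\subsection{Proof of Theorem \ref{t1}}
For a constant $\ep\in[0,1]$, condition \eqref{T} holds with $T=T_*:=T_0/2$. Theorem \ref{t31} gives existence, uniqueness, the classical regularity and \eqref{ent}. Lemma \ref{l33} with $\ep_1=\ep$ and $\ep_2=0$ gives \eqref{inv}. Interpolating between \eqref{inv} and \eqref{bd}, we see that $u^\ep$ and $\nabla u^\ep$ converge uniformly. The convergence of $\rho^\ep$ then follows from \eqref{rho}. \qed

\section{Formation of singularities}

Both results of this section come from the same effect. Near a point where the temperature vanishes, conduction is too weak to remove the heat produced by viscosity.

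\subsection{Instantaneous breakdown}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
The function $\theta_0$ has a minimum at $y_0$, so $\Delta\theta_0(y_0)\ge0$. By \eqref{pt} and continuity, there are $q_0,t_0>0$ and a smaller ball $B'$ centered at $y_0$, with closure in $B$, such that
\begin{equation}\label{pos}
Q(u)+\kappa\Delta\theta\ge q_0\qquad\text{on }[0,t_0]\times B'.
\end{equation}
After decreasing $t_0$, all particle paths starting near $y_0$ stay in $B'$ for $t\le t_0$, and along them
\[
J(t,y)=\exp\Big(\int_0^t\dv u(t',X(t',y))\,dt'\Big)\in[\tfrac12,2].
\]

Fix $y$ near $y_0$ with $\rho_0(y)\theta_0(y)>0$. The continuity equation gives $\rho(t,X(t,y))=\rho_0(y)/J$. Set
\[
z(t)=\theta(t,X(t,y))\,J(t,y)^{\gamma-1}.
\]
As long as $z>0$, equation \eqref{th} and inequality \eqref{pos} give
\[
z'=\frac{(\gamma-1)\,\ep J^{\gamma}}{\rho_0(y)}\Big(\theta^\nu\big(Q(u)+\kappa\Delta\theta\big)+\kappa\nu\theta^{\nu-1}|\nabla\theta|^2\Big)\ge\frac{q_1}{\rho_0(y)}\,z^\nu,
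\]
where $q_1>0$ does not depend on $y$. Therefore $z$ increases and remains positive on $[0,t_0]$. Since $\theta$ is bounded on $[0,t_0]\times B'$, we also have $z\le L$ with $L$ independent of $y$. Integration yields
\begin{equation}\label{nec}
\rho_0(y)\int_{\theta_0(y)}^{L}\frac{dz}{z^\nu}\ge q_1t_0 .
\end{equation}

Now let $y\to y_0$, so that $\rho_0(y)\to0$ and $\theta_0(y)\to0$. If $\nu<1$, the left side of \eqref{nec} tends to zero, which is impossible. If $\nu=1$, then $\rho_0|\log\theta_0|\ge q_1t_0/2$ for $y$ close to $y_0$. If $\nu>1$, then $\rho_0\theta_0^{1-\nu}\ge(\nu-1)q_1t_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c1}}]
If $\ell\le\nu-1$, then for large $p$ condition \eqref{exp} holds and $\rho_0\in C^1$. So Theorem \ref{t1} gives a classical solution.

Suppose that $\ell>\nu-1$, and let $y_0\in\partial\Omega_0$ satisfy $Q(u_0)(y_0)>0$. As $y\to y_0$ in $\Omega_0$, we have $\rho_0|\log\theta_0|\to0$ and
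\[
\theta_0^{\nu-1}/\rho_0=\theta_0^{\nu-1-\ell}e^{-f}\to\infty.
\]
By Theorem \ref{t2}, there is no classical solution.
\end{proof}

\subsection{Blow-up by viscous heating}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
Since $c_0\ge0$ is $C^2$ and vanishes at $y_0$, equation $\eqref{re}_1$ gives
\[
c(t,X(t,y))=O(|y-y_0|^2)\qquad\text{uniformly on }[0,T].
\]
By $\eqref{re}_2$, $|\dot u|\le Cc$. Hence
\begin{align*}
u(t,X(t,y))&=u_0(y)+O(|y-y_0|^2),\\
X(t,y)&=y+tu_0(y)+O(|y-y_0|^2).
\end{align*}
It follows that $\nabla_yX(t,y_0)=\mathbb I_3+tM$. This matrix has positive determinant because $X$ is the flow of a Lipschitz $C^1$ field. Along the path $X(t,y_0)$ we therefore have
\[
\nabla u=M(\mathbb I_3+tM)^{-1},\qquad\dv u=J'/J,\qquad c=0,\qquad\nabla c=0 .
\]
On this path, $\eqref{re}_3$ reduces to the Riccati equation
\[
\dot\tau=\sigma Q(u)\,\tau^2+(1-\sigma)\,\tau\dv u .
\]
Its initial value is $e^{-f(y_0)}$, by continuity from $\Omega_0$. The positive function $z=\tau J^{\sigma-1}$ satisfies $z'=\sigma J^{1-\sigma}Q(u)z^2$, so
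\[
e^{f(y_0)}-\frac1{z(T)}=\sigma\int_0^TJ^{1-\sigma}\,Q\big[M(\mathbb I_3+tM)^{-1}\big]\,dt .
\]
This proves \eqref{life}.

If $M^2=0$, then $J=1$ and $M(\mathbb I_3+tM)^{-1}=M$. A nonzero nilpotent matrix is trace-free and is not antisymmetric, so $Q[M]>0$. Then \eqref{life} gives $T<e^{f(y_0)}/(\sigma Q[M])$.
\end{proof}

\section{Global expanding solutions}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}}]
Put $\Lambda=1+\lambda t$, $y=x/\Lambda$ and $t'=t/\Lambda\in[0,1/\lambda)$. We look for a solution of the form
\begin{equation}\label{proj}
\rho=\Lambda^{-3}\tilde\rho(t',y),\qquad\theta=\Lambda^{-2}\tilde\theta(t',y),\qquad u=\lambda y+\Lambda^{-1}\tilde u(t',y).
\end{equation}
With $\tilde D=\partial_{t'}+\tilde u\cdot\nabla_y$, we have
\[
\partial_t+u\cdot\nabla_x=\Lambda^{-2}\tilde D,\qquad\dv_xu=3\lambda\Lambda^{-1}+\Lambda^{-2}\dv_y\tilde u .
\]
So the continuity equation keeps its form. Since $\gamma=\frac53$,
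\begin{align*}
\rho\dot u+\nabla_xP&=\Lambda^{-6}\big(\tilde\rho\,\tilde D\tilde u+\nabla_y(\tilde\rho\tilde\theta)\big),\\
\tfrac32\rho\dot\theta+P\dv_xu&=\Lambda^{-7}\big(\tfrac32\tilde\rho\,\tilde D\tilde\theta+\tilde\rho\tilde\theta\dv_y\tilde u\big).
\end{align*}
Since $2\alpha+3\beta=0$, the tensor $\bS$ is trace-free and vanishes on dilations. Hence $\bS(u)=\Lambda^{-2}\bS(\tilde u)$ and $Q(u)=\Lambda^{-4}Q(\tilde u)$. The dissipative terms in the momentum and energy equations thus acquire the factors $\Lambda^{-2\nu-3}$ and $\Lambda^{-2\nu-4}$, respectively.

Consequently, \eqref{proj} solves \eqref{ns} with $\ep=1$ if and only if $(\tilde\rho,\tilde u,\tilde\theta)$ solves \eqref{ns} with
\[
\ep(t')=\Lambda^{3-2\nu}=(1-\lambda t')^{2\nu-3}.
\]
The initial data for the transformed problem are $(\rho_0,v_0,\theta_0)$, which do not depend on $\lambda$. Because $\nu>1$,
\[
\int_0^{1/\lambda}(1+\ep(t'))\,dt'=\frac{2\nu-1}{(2\nu-2)\lambda}\le T_0
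\qquad\text{for }\ \lambda\ge\lambda_0:=\frac{2\nu-1}{(2\nu-2)T_0}.
\]
Theorem \ref{t31} therefore applies on $[0,T]$ for every $T<1/\lambda$. By uniqueness, these solutions define one classical solution on $[0,1/\lambda)$, which satisfies \eqref{bd}. In particular, $\tilde u$ and $\tilde\theta$ are bounded, and by \eqref{rho} the density $\tilde\rho$ is bounded and compactly supported.

Formula \eqref{proj} now gives the global solution and the decay rates. The transformation maps particle paths to particle paths and leaves $s=\frac32\log\theta-\log\rho$ unchanged. Hence, by \eqref{bd},
\[
|s(t,X(t,\cdot))-s_0|\le C_0\int_0^{1/\lambda}\ep(t')\,dt'\le C_0T_0\qquad\text{on }\Omega_0. \qedhere
\]
\end{proof}

\end{document}
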